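\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bd}[1]{\langle #1\rangle}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\lr}{\mathrm{lr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{Span}

\theoremstyle{plain}
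\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Intertwining Operators for Weak Modules:\\ an Intrinsic Representing Object and Sharp Finiteness Criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a weak module $W$ over a vertex operator algebra $V$, Gao and Yang represented the bifunctor $\cI\binom{W}{-\;-}$ by the span $\cR(W)$ of the values of all intertwining operators with target $W$. We determine $\cR(W)$ without reference to intertwining operators: it consists of the solutions of one explicit differential equation that satisfy a pole condition. For arbitrary $V$ and restricted $W$, we then reconstruct $\cR(W')$ from Li's regular representation $\fD_\xi(W)$ and decide when the two are isomorphic. In particular, if $V$ has no negative weights, then $\cR(V')\cong\fD_\xi(V)$ if and only if $V$ is $C_2$-cofinite. Finally, we consider representability in the target variable. The category of $\N$-gradable modules has tensor products if and only if the conformal vector is algebraic in Zhu's algebra. For unitary or simple affine $V$, the category of weak modules has tensor products if and only if $V$ is $C_2$-cofinite.
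\end{abstract}

\tableofcontents

\section{Introduction}

Fix a vertex operator algebra $V$ and a weak $V$-module $W$. Write $\cI\binom{W}{M\;N}$ for the space of logarithmic intertwining operators with inputs $M,N$ and target $W$. Gao and Yang \cite{GY26} introduced the space
\[
\cR(W)=\Span\Bigl\{\Y(a,y)b \Bigm| M,N\text{ weak},\ \Y\in\cI\tbinom{W}{M\;N},\ a\in M,\ b\in N\Bigr\}\subset W[\log y]\{y\}.
\]
Their main theorem says that $\cR(W)$ is a weak $V\otimes V$-module and that
\begin{equation}\label{eq:rep}
\cI\tbinom{W}{M\;N}\cong\Hom_{V\otimes V}\bigl(M\otimes N,\cR(W)\bigr),
\end{equation}
naturally in $M$ and $N$. Representability in one input at a time goes back to Li; see \cite[Section 2]{DLM97}.

The object $\cR(W)$ is defined through the functor that it represents, so \eqref{eq:rep} does not tell us which series are values of intertwining operators. This question is raised in \cite{GY26} and deferred there to a forthcoming paper. Our first result answers it for all $V$ and $W$.

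\begin{mainthm}\label{thm:A}
A series $\phi\in W[\log y]\{y\}$ lies in $\cR(W)$ if and only if the following hold.
\begin{enumerate}[label=(\arabic*)]
\item In each coset of $\Z$, the exponents of $y$ occurring in $\phi$ are bounded below.
\item For every $u\in V$ there is $p\ge1$ such that $x^p(x-y)^pY_W(u,x)\phi$ contains no negative power of $x$.
\item For one, equivalently every, $p$ as in \textup{(2)} for $u=\omega$,
\begin{equation}\label{eq:ode}
\frac{d\phi}{dy}=\frac{(2p-1)!}{((p-1)!)^2}\sum_{j=0}^{p-1}\frac{(-1)^j}{p+j}\binom{p-1}{j}\,y^{-p-j}L(p+j-1)\phi .
\end{equation}
\end{enumerate}
The two actions of $u$ on $\phi$ are the expansions of $Y_W(u,x)\phi$ at $x=y$ and at $x=0$.
\end{mainthm}

Condition (2) is modelled on the condition that defines Li's regular representation $\fD_\xi(W)\subset W^*$, where $\xi\in\CC^\times$ \cite{Li02}. The second question of \cite{GY26} is how $\cR(W')$ and $\fD_\xi(W)$ are related for a restricted module $W$. It is shown there that their largest bi-generalized submodules agree. It is also shown that the two modules agree when $V$ is $C_2$-cofinite without negative weights. We describe the whole of $\cR(W')$ in terms of $\fD_\xi(W)$, with no hypothesis on $V$.

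\begin{mainthm}\label{thm:B}
Let $W$ be a restricted $V$-module. Evaluation at $y=\xi$ is an isomorphism $\ev_\xi\colon\cR(W')^{\gen}\to\fD_\xi(W)^{\gen}$ between the largest generalized submodules. It extends to an isomorphism
\[
\cR(W')\cong\widehat{\fD}_\xi(W),
\]
where $\widehat\fD_\xi(W)$ is the explicit space of families of elements of $\fD_\xi(W)$ given in Definition~\ref{def:hat}.
\end{mainthm}

This allows us to replace the sufficient condition of \cite{GY26} by necessary and sufficient ones. Let $D(W)$ be the largest weak $V$-module inside $W^*$ \cite{Li99}.

\begin{mainthm}\label{thm:C}
For a restricted $V$-module $W$, the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\cR(W')\cong\fD_\xi(W)$ as weak $V\otimes V$-modules;
\item $\fD_\xi(W)$ is a generalized $V\otimes V$-module;
\item $\dim\cI\binom{W'}{M\;N}<\infty$ for all finitely generated weak modules $M,N$;
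\item $D(W)=W'$.
\end{enumerate}
They imply that $\ev_\xi$ realizes \textup{(1)} and that $W$ is $C_2$-cofinite. They are equivalent to the $C_2$-cofiniteness of $W$ if $V$ is strongly generated by finitely many vectors of positive weight, and also if $W=V$ has no negative weights.
\end{mainthm}

We draw two consequences. For $V$ without negative weights, the coend formula for $\fD_\xi(V)$ of Gui and Zhang \cite{GZ25} holds only in the $C_2$-cofinite case (Corollary~\ref{cor:coend}). A simple, self-dual, strongly finitely generated $V$ of CFT type is $C_2$-cofinite as soon as it has one nonzero $C_2$-cofinite restricted module (Corollary~\ref{cor:one}).

\begin{center}
\textbf{\textasteriskcentered\qquad\textasteriskcentered\qquad\textasteriskcentered}
\end{center}

The remaining variable of $\cI$ is the target. A \emph{tensor product} of $M$ and $N$ in a full subcategory $\mathcal C$ of weak modules is an object representing the functor $\cI\binom{-}{M\;N}$ on $\mathcal C$. We say that $\mathcal C$ \emph{has tensor products} if every pair of its objects has one. In contrast with \eqref{eq:rep}, this is a strong condition on $V$. It is related to a further result of \cite{GY26}, which identifies the coend of $-\otimes-'$ over restricted modules with the largest locally restricted submodule $\cR_{\lr}(V')$ of $\cR(V')$.

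\begin{mainthm}\label{thm:D}
\begin{enumerate}[label=(\arabic*)]
\item For any $V$, the category of $\N$-gradable weak modules has tensor products if and only if the class $[\omega]$ in Zhu's algebra $A(V)$ is algebraic over $\CC$.
\item Suppose that $V$ is unitary, or that $V$ is a simple affine vertex operator algebra $L_k(\mathfrak g)$ at a noncritical level. Then the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $V$ is $C_2$-cofinite;
\item the category of weak $V$-modules has tensor products;
\item $\cR(V')$ is a generalized $V\otimes V$-module;
\item $\cR(V')=\cR_{\lr}(V')$.
\end{enumerate}
\end{enumerate}
\end{mainthm}

Tensor products of $\N$-gradable modules were known to exist for rational $V$. For operators without logarithms, they were also constructed under a lower bound on the weights of the possible targets; see \cite{Li94} and \cite[Section 2]{DLM97}. The existence half of (1) is a logarithmic version of that construction. We do not prove (2) for every $V$; Remark~\ref{rem:open} states what is left open.

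The plan of the paper is the following. Section~\ref{sec:prelim} collects facts on duals and on Li's regular representation. Theorem~\ref{thm:A} is proved in Section~\ref{sec:intrinsic}, by a construction that also gives a new proof of \eqref{eq:rep}. Theorems~\ref{thm:B}, \ref{thm:C} and~\ref{thm:D} are proved in Sections~\ref{sec:li}, \ref{sec:cofinite} and~\ref{sec:target}, respectively.

\subsection*{Conventions}

We work over $\CC$ and follow \cite{FHL93,LL04}. Thus $V$ is $\Z$-graded and bounded below, with finite-dimensional weight spaces. Negative weights are allowed unless we exclude them. We write $Y(u,x)=\sum_n u_nx^{-n-1}$ and $\N=\{0,1,\dots\}$. We fix a logarithm $\Log\xi$ and put $\xi^c=e^{c\Log\xi}$.

\subsection*{Notation}

\begin{itemize}
\item $\fM^w_V$, $\fM^a_V$, $\fM^r_V$: weak, $\N$-gradable weak, and restricted $V$-modules.
\item $u^L_n$, $u^R_n$: the modes of $u\otimes\one$ and $\one\otimes u$ on a weak $V\otimes V$-module.
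\item $K=\omega^L_1+\omega^R_1$: the operator $L(0)$ of $V\otimes V$.
\item $X\bd p$: the vectors of bound $p$ in a module $X$ (Definition~\ref{def:bound}).
\item $s(x)=x(x-y)$ and $s_\xi(x)=x(x-\xi)$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Modules and bounds}

A weak module $M$ is \textbf{generalized} if it is the sum of the generalized eigenspaces $M_{(\lambda)}$ of $L(0)$. It is \textbf{restricted} if, in addition, for each $\lambda$ the space $M_{(\lambda)}$ is finite-dimensional and $M_{(\lambda-n)}=0$ for large $n\in\N$. It is \textbf{$\N$-gradable} if it admits a grading $\bigoplus_{n\in\N}M(n)$ in which $u_m$ has degree $\wt u-m-1$. A generalized module whose weights are bounded below in each coset of $\Z$ is $\N$-gradable. A module $M$ is \textbf{$C_2$-cofinite} if $C_2(M)=\Span\{u_{-2}a\mid u\in V,\ a\in M\}$ has finite codimension.

A weak $V\otimes V$-module $X$ is the same as a space with two commuting weak $V$-module structures $Y^L$ and $Y^R$. The sum $X^{\gen}$ of the generalized eigenspaces of $K$ is its largest generalized submodule.

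\begin{definition}\label{def:bound}
A \textbf{bound} is a function $p$ from the nonzero homogeneous vectors of $V$ to the positive integers. A vector $a$ of a weak $V$-module \textbf{has bound $p$} if $u_na=0$ whenever $n\ge p(u)$. In a weak $V\otimes V$-module we require this for both actions.
\end{definition}

Any finite set of vectors has a common bound. The space $X\bd p$ of vectors of bound $p$ is stable under $K$, since $[K,u^L_n]$ is a multiple of $u^L_n$, and likewise for $u_n^R$.

\begin{lemma}\label{lem:product}
If vectors $a_j$ of weak modules $M_j$ have a common bound, then $(a_j)_j$ generates a weak $V$-module inside $\prod_jM_j$.
\end{lemma}

\begin{proof}
By the commutator formula, the families that admit a common bound form a subspace stable under all modes. On this subspace the truncation axiom holds, and the other axioms hold componentwise.
\end{proof}

\begin{lemma}[{\cite[Lemma 2.4]{GY26}}]\label{lem:cyclic}
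Let $\phi$ be a vector of a weak $V\otimes V$-module $X$, and let $M$ and $N$ be the $V$-modules that it generates under $Y^L$ and $Y^R$. Then some homomorphism $M\otimes N\to X$ sends $\phi\otimes\phi$ to $\phi$.
\end{lemma}

\begin{proof}
Let $A$ and $B$ lie in the algebras generated by the modes of $Y^L$ and $Y^R$, respectively. Since $AB=BA$, the rule $A\phi\otimes B\phi\mapsto AB\phi$ is well defined.
\end{proof}

\subsection{Duals and Li's regular representation}

Let $W$ be restricted, with full dual $W^*$ and contragredient module $W'\subset W^*$. Put
\[
Y^\circ(u,x)=Y_W\bigl(e^{xL(1)}(-x^{-2})^{L(0)}u,x^{-1}\bigr)=\sum_nu^\circ_nx^{-n-1},
\]
and let $Y^*(u,x)$ be its transpose. For $u$ of weight $d$,
\begin{equation}\label{eq:circ}
u^\circ_n=(-1)^d\sum_{i\ge0}\frac1{i!}\bigl(L(1)^iu\bigr)_{2d-n-i-2}
\end{equation}
raises weights by $n+1-d$. The same formula expresses $u_n$ through the modes of $Y^\circ$ \cite[Section 5.3]{FHL93}. The space
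\[
D(W)=\{f\in W^*\mid Y^*(u,x)f\in W^*((x))\text{ for all }u\}
\]
is a weak $V$-module \cite{Li99}. For a bound $p$, let $C^\circ_p(W)$ be the graded subspace spanned by the $u^\circ_nw$ with $n\ge p(u)$. For $p_0(u)=\max(1,2\wt u)$, formula \eqref{eq:circ} gives
\begin{equation}\label{eq:p0}
C^\circ_{p_0}(W)\subset C_2(W).
\end{equation}
The idea of the next lemma is due to Li \cite{Li99}.

\begin{lemma}\label{lem:dual}
The following are equivalent: \textup{(i)} $D(W)=W'$; \textup{(ii)} $L(0)$ is locally finite on $D(W)$; \textup{(iii)} every $C^\circ_p(W)$ has finite codimension; \textup{(iv)} every $W'\bd p$ is finite-dimensional. They imply that $W$ is $C_2$-cofinite.
\end{lemma}

\begin{proof}
The $L(0)$-finite part of $W^*$ is $W'$. The spaces $D(W)\bd p$ and $W'\bd p$ are the full dual and the graded dual of $W/C_p^\circ(W)$, whose homogeneous pieces are finite-dimensional. This gives the equivalences. The last assertion follows from \eqref{eq:p0}.
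\end{proof}

A functional $f\in W^*$ lies in $\fD_\xi(W)$ if there is a bound $p$ such that
\begin{equation}\label{eq:li}
s_\xi(x)^{p(u)}\langle Y^*(u,x)f,w\rangle\in\CC[x]\qquad\text{for all homogeneous $u$ and all $w\in W$.}
\end{equation}
In that case $\langle Y^*(u,x)f,w\rangle$ is the expansion at infinity of a rational function. Its Laurent expansions in $z$ at $x=\xi+z$ and at $x=z$ define $\langle Y^L(u,z)f,w\rangle$ and $\langle Y^R(u,z)f,w\rangle$. Li proved that this makes $\fD_\xi(W)$ a weak $V\otimes V$-module \cite{Li02}.

Two facts are immediate from this description. First, $f$ has bound $p$ if and only if \eqref{eq:li} holds. Second, for $f\in D(W)$ there is no pole at $\xi$. Hence
\begin{equation}\label{eq:DinD}
D(W)\subset\fD_\xi(W),\qquad\text{with $\omega_0^L=0$ and $K=L(0)$ on $D(W)$.}
\end{equation}

Let $A(W)=W/O(W)$ be the Frenkel--Zhu bimodule over $A(V)$ \cite{FZ92}. We need the following part of a theorem of Li \cite{Li01}, and include the computation.

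\begin{lemma}\label{lem:zhu}
Every $f\in A(W)^*$ lies in $\fD_{-1}(W)$ and satisfies $u^L_nf=u^R_nf=0$ for $n\ge\wt u$. On $A(W)^*$, the operators $\omega_1^R$ and $\omega^L_1$ are the transposes of the left and right actions of $[\omega]$.
\end{lemma}

\begin{proof}
Let $d=\wt u$ and $P_u(x)=x^d(x+1)^d\langle f,Y^\circ(u,x)w\rangle\in\CC((x^{-1}))$. For $n\ge0$, the coefficient of $x^{-n-1}$ in $P_u$ is
\[
(-1)^d\sum_{i\ge0}\frac1{i!}\Bigl\langle f,\ \Res_t\frac{(1+t)^d}{t^{2+n+i}}Y_W(L(1)^iu,t)w\Bigr\rangle .
\]
Each residue lies in $O(W)$ \cite{FZ92,Zhu96}. So $P_u$ is a polynomial, which proves the first assertion. Moreover,
\begin{align*}
\langle\omega_1^Rf,w\rangle&=P_\omega(0)=\langle f,(L(-2)+2L(-1)+L(0))w\rangle=\langle f,\omega*w\rangle,\\
\langle\omega_1^Lf,w\rangle&=P_\omega(-1)=\langle f,(L(-2)+L(-1))w\rangle=\langle f,w*\omega\rangle.\qedhere
\end{align*}
\end{proof}

We also use results of Miyamoto \cite[Theorems 2.5 and 2.7]{M04}: if $V$ is $C_2$-cofinite without negative weights, then $A(V)$ is finite-dimensional and every weak $V$-module is generalized and $\N$-gradable.

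\subsection{Logarithmic intertwining operators}

For a vector space $U$, let $\cF(U)$ be the space of series $\phi=\sum_{\alpha\in\CC}\phi_\alpha y^\alpha$ with $\phi_\alpha\in U[\log y]$ such that, for every $\alpha$, we have $\phi_{\alpha-n}=0$ for large $n\in\N$. An \textbf{intertwining operator} of type $\binom{W}{M\;N}$ is a linear map $M\otimes N\to\cF(W)$, written $a\otimes b\mapsto\Y(a,y)b$, such that $\Y(L(-1)a,y)=\frac{d}{dy}\Y(a,y)$ and
\begin{multline}\label{eq:jacobi}
z^{-1}\delta\Bigl(\frac{x-y}z\Bigr)Y_W(u,x)\Y(a,y)b-z^{-1}\delta\Bigl(\frac{-y+x}z\Bigr)\Y(a,y)Y_N(u,x)b\\
=x^{-1}\delta\Bigl(\frac{y+z}x\Bigr)\Y(Y_M(u,z)a,y)b .
\end{multline}

\section{Constructing \texorpdfstring{$\cR(W)$}{R(W)} without Intertwining Operators}\label{sec:intrinsic}

In this section $W$ is any weak module. We build a $V\otimes V$-module $\cE(W)$ from conditions (1) and (2) of Theorem~\ref{thm:A} alone. We then find $\cR(W)$ inside it as the kernel of an endomorphism.

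For $c\in\{0,y\}$, the substitution $x=c+z$ is a well-defined map $\cF(W[[x]])\to\cF(W[[z]])$. Indeed, the coefficient of $z^jy^\alpha$ in the result is a sum with at most one term for each of the exponents $\alpha,\alpha-1,\dots$, and only finitely many of these exponents occur. The substitution commutes with linear operators on $W$. The same holds in several variables.

Call $A(x)\in\cF(W[[x,x^{-1}]])$ \textbf{rational} if $s(x)^pA(x)\in\cF(W[[x]])$ for some $p$. In that case put
\[
\iota_cA=s(c+z)^{-p}\,\bigl[s(x)^pA(x)\bigr]_{x=c+z}\in\cF(W)((z)),
\]
where $s(c+z)$ is inverted in $\CC[y^{\pm1}]((z))$. This is independent of $p$, and $\iota_c(gA)=g(c+z)\,\iota_cA$ for $g\in\CC[y^{\pm1}][x]$.

\begin{definition}
Let $\cE(W)$ be the space of all $\phi\in\cF(W)$ such that $Y_W(u,x)\phi$ is rational for every $u\in V$. For such $\phi$ put
\[
Y^c(u,z)\phi=\iota_c\bigl(Y_W(u,x)\phi\bigr),\qquad Y^L=Y^y,\qquad Y^R=Y^0 .
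\]
\end{definition}

\begin{proposition}\label{prop:E}
The operators $Y^L$ and $Y^R$ make $\cE(W)$ a weak $V\otimes V$-module.
\end{proposition}

\begin{proof}
The vacuum and truncation axioms are clear. Fix $\phi\in\cE(W)$, vectors $u,v\in V$, and $c,e\in\{0,y\}$. Choose $k\in\N$ with $z^kY(u,z)v\in V[[z]]$, and $p$ such that $s(x)^p$ clears the poles of $Y_W(u,x)\phi$ and $Y_W(v,x)\phi$. Put
\[
G(x_1,x_2)=(x_1-x_2)^ks(x_1)^ps(x_2)^p\,Y_W(u,x_1)Y_W(v,x_2)\phi .
\]
There are no negative powers of $x_2$ in $G$. By locality the two fields may be interchanged, so there are none of $x_1$. Thus $G\in\cF(W[[x_1,x_2]])$, and we may define
\[
G_{ce}(z_1,z_2)=s(c+z_1)^{-p}s(e+z_2)^{-p}G(c+z_1,e+z_2)\in\cF(W)[[z_1,z_2]][z_1^{-1},z_2^{-1}].
\]

\smallskip\noindent\textbf{Part 1: the modes preserve $\cE(W)$.}
Applying $\iota_e$ in the variable $x_2$ to each coefficient of $x_1$ gives
\begin{equation}\label{eq:half}
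(x_1-e-z_2)^ks(x_1)^p\,Y_W(u,x_1)Y^e(v,z_2)\phi=s(e+z_2)^{-p}G(x_1,e+z_2).
\end{equation}
Write $Y^e(v,z_2)\phi=\sum_{n\ge n_0}\psi_nz_2^n$. The coefficient of $z_2^n$ on the right of \eqref{eq:half} lies in $\cF(W[[x_1]])$. On the left it is $(x_1-e)^ks(x_1)^pY_W(u,x_1)\psi_n$ plus polynomial multiples of the $Y_W(u,x_1)\psi_m$ with $m<n$. Since $x_1-e$ divides $s(x_1)$, induction on $n$ shows that $Y_W(u,x_1)\psi_n$ is rational. Hence $\psi_n\in\cE(W)$.

\smallskip\noindent\textbf{Part 2: the two actions commute.}
Apply $\iota_c$ to each coefficient of $z_2$ in \eqref{eq:half}, and repeat the argument with the two fields interchanged. We get
\begin{equation}\label{eq:two}
\begin{aligned}
G_{ce}(z_1,z_2)&=(c-e+z_1-z_2)^k\,Y^c(u,z_1)Y^e(v,z_2)\phi\\
&=(c-e+z_1-z_2)^k\,Y^e(v,z_2)Y^c(u,z_1)\phi .
\end{aligned}
\end{equation}
If $c\ne e$, the factor in front is a unit of $\CC[y^{\pm1}][[z_1,z_2]]$ and can be cancelled.

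\smallskip\noindent\textbf{Part 3: the Jacobi identity.}
The Jacobi identity of $W$ gives
\[
z_0^kY_W(Y(u,z_0)v,x)=\bigl[(x_1-x)^kY_W(u,x_1)Y_W(v,x)\bigr]_{x_1=x+z_0}.
\]
Therefore $z_0^ks(x+z_0)^ps(x)^pY_W(Y(u,z_0)v,x)\phi=G(x+z_0,x)$. Applying $\iota_c$ to each coefficient of $z_0$ yields
\begin{equation}\label{eq:three}
z_0^k\,Y^c(Y(u,z_0)v,z_2)\phi=G_{cc}(z_2+z_0,z_2).
\end{equation}
Now multiply the identity
\[
z_0^{-1}\delta\Bigl(\frac{z_1-z_2}{z_0}\Bigr)-z_0^{-1}\delta\Bigl(\frac{-z_2+z_1}{z_0}\Bigr)=z_1^{-1}\delta\Bigl(\frac{z_2+z_0}{z_1}\Bigr)
\]
by $z_0^{-k}G_{cc}(z_1,z_2)$. By \eqref{eq:two} with $e=c$ and by \eqref{eq:three}, the result is the Jacobi identity for $Y^c$.
\end{proof}

\begin{lemma}\label{lem:mixed}
For $\phi\in\cE(W)$ and $u\in V$,
\begin{equation}\label{eq:mixed}
z^{-1}\delta\Bigl(\frac{x-y}z\Bigr)Y_W(u,x)\phi-z^{-1}\delta\Bigl(\frac{-y+x}z\Bigr)Y^R(u,x)\phi=x^{-1}\delta\Bigl(\frac{y+z}x\Bigr)Y^L(u,z)\phi .
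\end{equation}
Consequently, for $g\in\CC[y^{\pm1}][x]$,
\begin{equation}\label{eq:residue}
\Res_xg(x)Y_W(u,x)\phi=\Res_zg(z)Y^R(u,z)\phi+\Res_zg(y+z)Y^L(u,z)\phi .
\end{equation}
\end{lemma}

\begin{proof}
Choose $p$ with $H(x)=s(x)^pY_W(u,x)\phi\in\cF(W[[x]])$. By definition, $H(x)=s(x)^pY^R(u,x)\phi$ and $H(y+z)=s(y+z)^pY^L(u,z)\phi$. Multiplying the three-term delta identity in $x,y,z$ by $x^{-p}z^{-p}H(x)$ gives \eqref{eq:mixed}. The three products in \eqref{eq:mixed} exist by truncation in $y$, $x$ and $z$, respectively. Applying $\Res_x\Res_zg(x)$ gives \eqref{eq:residue}.
\end{proof}

Take $g=x^ns(x)^{p(u)}$ with $n\ge0$ in \eqref{eq:residue}. Together with the definition of $Y^c$, this shows that
\begin{equation}\label{eq:boundE}
\phi\text{ has bound }p\iff s(x)^{p(u)}Y_W(u,x)\phi\in\cF(W[[x]])\text{ for all homogeneous }u.
\end{equation}

\begin{lemma}\label{lem:nabla}
The operator $\nabla=\frac{d}{dy}-\omega_0^L$ is a $V\otimes V$-module endomorphism of $\cE(W)$, and
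\begin{equation}\label{eq:euler}
y\nabla=y\frac{d}{dy}-L(0)+K,
\end{equation}
where $L(0)$ acts on the coefficients.
\end{lemma}

\begin{proof}
If $A$ is rational, so is $\partial_yA$. The chain rule gives $\iota_0\partial_yA=\partial_y\iota_0A$ and $\iota_y\partial_yA=(\partial_y-\partial_z)\iota_yA$. So $d/dy$ preserves $\cE(W)$, commutes with $Y^R$, and satisfies $[d/dy,Y^L(u,z)]=\partial_zY^L(u,z)$. By Proposition~\ref{prop:E}, the operator $\omega_0^L$ has the same commutators. Finally, \eqref{eq:residue} with $u=\omega$ and $g=x$ reads $L(0)=K+y\omega_0^L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Conditions (1) and (2) say that $\phi\in\cE(W)$. Let $p$ be as in (3), and consider the polynomial
\[
g_p(t)=\frac{(2p-1)!}{((p-1)!)^2}\int_0^t\tau^{p-1}(1-\tau)^{p-1}\,d\tau .
\]
It is congruent to $0$ modulo $t^p$ and to $1$ modulo $(t-1)^p$. The right side of \eqref{eq:ode} is $\Res_xg_p(x/y)Y_W(\omega,x)\phi$, which equals $\omega^L_0\phi$ by \eqref{eq:residue}. So (3) says that $\nabla\phi=0$, and we must prove $\cR(W)=\Ker\nabla$.

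Let $\phi=\Y(a,y)b$. For large $p$, identity \eqref{eq:jacobi} gives
\[
s(x)^pY_W(u,x)\phi=s(x)^p\,\Y(a,y)Y_N(u,x)b,
\]
and the right side has no negative powers of $x$. Hence $\phi\in\cE(W)$ and $Y^R(u,x)\phi=\Y(a,y)Y_N(u,x)b$. Comparing \eqref{eq:jacobi} with \eqref{eq:mixed}, we find $Y^L(u,z)\phi=\Y(Y_M(u,z)a,y)b$. These are the actions used in \cite{GY26}, and the derivative property of $\Y$ now reads $\nabla\phi=0$. Thus every intertwining operator is a homomorphism $M\otimes N\to\Ker\nabla$.

Conversely, $\Ker\nabla$ is a submodule by Lemma~\ref{lem:nabla}. Every homomorphism $M\otimes N\to\Ker\nabla$ is an intertwining operator, by \eqref{eq:mixed} and the definition of $\nabla$. By Lemma~\ref{lem:cyclic}, every element of $\Ker\nabla$ is a value of such a homomorphism. This proves the theorem, and \eqref{eq:rep} with it.
\end{proof}

\section{Reconstruction from Li's Regular Representation}\label{sec:li}

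Let $W$ be restricted. In general one cannot set $y=\xi$ in an element of $\cR(W')$, because a single weight space may receive infinitely many contributions. We therefore first split series into homogeneous parts.

For $w'\in W'_{(\lambda)}$, give $w'(\log y)^ky^\alpha$ the \textbf{degree} $\lambda-\alpha$. Let $\phi^{[h]}$ be the part of degree $h$ of a series $\phi$, and let $\cF^{[h]}$ be the space of all series of degree $h$. Since $W$ is restricted, $\cF^{[h]}\subset\cF(W')$. The substitution $y^\alpha=\xi^\alpha$, $\log y=\Log\xi$ defines a map $\ev_\xi\colon\cF^{[h]}\to W^*$.

\begin{lemma}\label{lem:components}
A series $\phi\in\cF(W')$ lies in $\cR(W')\bd p$ if and only if every $\phi^{[h]}$ does. In that case, for $u$ of weight $d$, the part of degree $h+d-n-1$ of $u_n^L\phi$ is $u_n^L\phi^{[h]}$, and likewise for $u^R_n$.
\end{lemma}

\begin{proof}
Give $x$ and $z$ degree $-1$, like $y$. Then $Y_{W'}(u,x)$, multiplication by $s(x)$, the maps $\iota_c$, and the equation \eqref{eq:ode} are homogeneous. For each of these operations, a coefficient of the output involves only finitely many coefficients of the input. The lemma follows from Theorem~\ref{thm:A} and \eqref{eq:boundE}.
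\end{proof}

\begin{definition}\label{def:hat}
For $h\in\CC$, let $\fD^{[h]}$ be the space of all $f\in\fD_\xi(W)$ such that, for each $w\in W$, we have $\langle(K-h)^kf,w\rangle=0$ for all large $k$. Let $\widehat\fD_\xi(W)$ be the space of families $(f_h)\in\prod_{h\in\CC}\fD^{[h]}$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item the $f_h$ have a common bound;
\item for each $\alpha\in\CC$, the space $\CC[K]f_h$ annihilates $\bigoplus_{n\in\N}W_{(h+\alpha-n)}$ for all but finitely many $h$.
\end{enumerate}
The modes $u_n^L$ and $u_n^R$ act componentwise, shifting the index by $\wt u-n-1$.
\end{definition}

That this action preserves $\widehat\fD_\xi(W)$ will follow from the proof of Theorem~\ref{thm:B}. The decomposition into generalized eigenvectors of $K$ embeds $\fD_\xi(W)^{\gen}$ in $\widehat\fD_\xi(W)$.

\begin{proposition}\label{prop:homog}
For every $h$ and $p$, the map $\ev_\xi$ is a bijection
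\[
\cF^{[h]}\cap\cR(W')\bd p\longrightarrow\fD^{[h]}\cap\fD_\xi(W)\bd p .
\]
These bijections commute with the modes of $Y^L$ and $Y^R$.
\end{proposition}

\begin{proof}
We use the rescaling by which Huang, Lepowsky and Zhang pass from intertwining maps to intertwining operators \cite{HLZ10}, applied here to a single series. Put $r^c=\xi^{-c}y^c$ and $t=\log y-\Log\xi$. Define $r^{L(0)}=r^\lambda e^{t(L(0)-\lambda)}$ on $W_{(\lambda)}$. For $F=\sum_kF_kt^k\in\Hom(W,\CC[t])$, define a series $\Phi_h(F)$ by
\begin{equation}\label{eq:Phi}
\langle\Phi_h(F),w\rangle=r^{-h}\langle F,r^{L(0)}w\rangle .
\end{equation}
As the weight spaces are finite-dimensional, $\Phi_h$ is a bijection $\Hom(W,\CC[t])\to\cF^{[h]}$. Moreover,
\begin{equation}\label{eq:Phi2}
\ev_\xi\Phi_h(F)=F_0,\qquad\Bigl(y\frac d{dy}-L(0)\Bigr)\Phi_h(F)=\Phi_h\bigl((\partial_t-h)F\bigr).
\end{equation}

Let $u$ have weight $d$. The nilpotent part of $L(0)$ commutes with all modes, so $r^{L(0)}Y^\circ(u,x)=r^{-d}Y^\circ(u,x/r)r^{L(0)}$. Also $s(x)=r^2s_\xi(x/r)$. With $q=p(u)$ we obtain
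\[
\bigl\langle s(x)^qY_{W'}(u,x)\Phi_h(F),w\bigr\rangle=r^{2q-h-d}\,s_\xi(x/r)^q\,\bigl\langle Y^*(u,x/r)F,\ r^{L(0)}w\bigr\rangle .
\]
By \eqref{eq:li} and \eqref{eq:boundE}, $\Phi_h(F)$ therefore lies in $\cE(W')\bd p$ if and only if all $F_k$ lie in $\fD_\xi(W)\bd p$. In that case both sides are polynomials in $x$. The substitutions $x=y+z$ and $x=z$ correspond to $x/r=\xi+z/r$ and $x/r=z/r$. Hence
\begin{equation}\label{eq:Phi3}
u_n^L\Phi_h(F)=\Phi_{h+d-n-1}(u^L_nF),\qquad u_n^R\Phi_h(F)=\Phi_{h+d-n-1}(u^R_nF).
\end{equation}

Combining \eqref{eq:euler}, \eqref{eq:Phi2} and \eqref{eq:Phi3}, we get
\[
y\nabla\Phi_h(F)=\Phi_h\bigl((\partial_t+K-h)F\bigr).
\]
Thus $\Phi_h(F)\in\cR(W')\bd p$ if and only if $F=e^{t(h-K)}f$ with $f=F_0\in\fD_\xi(W)\bd p$. The series $e^{t(h-K)}f$ lies in $\Hom(W,\CC[t])$ exactly when $f\in\fD^{[h]}$. This proves bijectivity, and \eqref{eq:Phi3} gives the last assertion.
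\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Send $\phi\in\cR(W')$ to the family $f_h=\ev_\xi\phi^{[h]}$. By Lemma~\ref{lem:components} and Proposition~\ref{prop:homog}, this map is injective and commutes with the modes. Its image consists of the families in $\prod_h\fD^{[h]}$ that have a common bound and for which the formal sum
\[
\sum_h\Phi_h\bigl(e^{t(h-K)}f_h\bigr)
\]
lies in $\cF(W')$. The power $y^\beta$ occurs in the $h$-th summand if and only if $\CC[K]f_h$ does not annihilate $W_{(h+\beta)}$. Different summands cannot cancel, and each of them lies in $\cF(W')$. So the sum lies in $\cF(W')$ if and only if, for each $\alpha$, only finitely many summands have an exponent in $\alpha-\N$. This is condition (ii), and the image is $\widehat\fD_\xi(W)$.

Finally, $K$ acts componentwise. For $h'\ne h$, the operator $K-h'$ is injective on the $h$-th component, where it corresponds to $h-h'-\partial_t$ acting on $\Hom(W,\CC[t])$. Hence a generalized eigenvector of $K$ in $\cR(W')$ with eigenvalue $h'$ has only the component of index $h'$. Therefore $\cR(W')^{\gen}$ maps onto $\fD_\xi(W)^{\gen}$.
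\end{proof}

\begin{remark}
Already the generalized part can be larger than the bi-generalized part treated in \cite{GY26}. Let $W$ be a Verma module for a universal Virasoro vertex operator algebra. Then $A(W)=\CC[t_1,t_2]$, where $[\omega]$ acts on the two sides by $t_1$ and $t_2$ \cite{FZ92}. By Lemma~\ref{lem:zhu}, $K$ vanishes on $(\CC[t_1,t_2]/(t_1+t_2))^*\subset\fD_{-1}(W)$, while $\omega_1^L$ is not locally finite there.
\end{remark}

\section{The Cofinite Case: Criteria for an Isomorphism}\label{sec:cofinite}

We first show that the $C_2$-cofiniteness of a single module can be enough for $D(W)=W'$. The statement is close to Arakawa's description of $C_2$-cofinite modules by their singular support \cite[Theorem 3.3.4]{Ar12}. We give a direct proof of the form that we need.

\begin{proposition}\label{prop:slope}
Suppose that $V$ is strongly generated by a finite set $S$ of homogeneous vectors of positive weight. If $W$ is restricted and $C_2$-cofinite, then $D(W)=W'$.
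\end{proposition}

\begin{proof}
Write $u^{(k)}=u_{-1-k}$. Then
\begin{equation}\label{eq:comm}
[u^{(a)},v^{(b)}]=\sum_{i\ge0}\binom{-1-a}{i}(u_iv)^{(a+b+1+i)},\qquad[L(-1),u^{(a)}]=(a+1)u^{(a+1)} .
\end{equation}
For $\mu\ge0$, let $C(\mu)$ be the span of all $u^{(k)}w$ with $u$ homogeneous and $k>\mu\wt u$. Thus $C(0)=C_2(W)$.

\smallskip\noindent\textbf{Part 1: the terms with $u\in S$ span $C(\mu)$.}
Let $C'$ be their span. We show by induction on $\wt u$ that $u^{(k)}W\subset C'$ for $k>\mu\wt u$. In weight zero this holds because $\one^{(k)}=0$.

Otherwise we may take $u=\sigma^{(j)}v$ with $\sigma\in S$, $j\ge0$ and $\wt v<\wt u$. By the iterate formula, $u^{(k)}w$ is a combination of terms of two kinds:
\[
v^{(b)}\sigma^{(a)}w\quad(b>k),\qquad\qquad\sigma^{(a)}v^{(b)}w\quad(a+b=j+k).
\]
The first kind lies in $C'$ by induction. For the second kind, $a+b>\mu(\wt\sigma+\wt v)$. If $a>\mu\wt\sigma$, the term lies in $C'$. If not, then $b>\mu\wt v$, and we interchange the two modes by \eqref{eq:comm}. Since $\wt(\sigma_iv)<\wt\sigma+\wt v\le\wt u$, the induction hypothesis applies to all resulting terms.

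\smallskip\noindent\textbf{Part 2: $C(\mu)$ has finite codimension.}
Let $m$ be a common multiple of the weights of $S$. We use induction on $\mu\in\frac1m\N$, the case $\mu=0$ being the hypothesis. Let $\mu>0$ and $X=W/C(\mu)$. For those $\sigma\in S$ for which $k_\sigma=\mu\wt\sigma$ is an integer, put
\[
A_\sigma=\sigma^{(k_\sigma)},\qquad B_\sigma=\sigma^{(k_\sigma-1)} .
\]
By \eqref{eq:comm}, $[u^{(a)},v^{(b)}]W\subset C(\mu)$ whenever $a\ge\mu\wt u-1$ and $b\ge\mu\wt v$. Together with the second formula in \eqref{eq:comm}, this shows that $A_\sigma$, $B_\sigma$ and $L(-1)$ act on $X$ and commute there with every $A_\tau$. In addition,
\[
[L(-1),B_\sigma]=k_\sigma A_\sigma,\qquad k_\sigma>0 .
\]

By Part 1, $X/\sum_\sigma A_\sigma X=W/C(\mu-\frac1m)$, which is finite-dimensional. The $A_\sigma$ raise weights, so $X$ is a finitely generated module over the polynomial ring $P$ in the $A_\sigma$. Let $\mathfrak m$ be a maximal ideal of $P$ with $X/\mathfrak mX\ne0$. On this finite-dimensional space each $A_\sigma$ is both a scalar and a commutator, so it is zero. Hence the support of $X$ is contained in the origin, and $X$ is finite-dimensional.

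\smallskip\noindent\textbf{Part 3: conclusion.}
Let $f\in D(W)$. By the inverse of \eqref{eq:circ}, $f$ annihilates $\sigma^{(k)}W$ for all $\sigma\in S$ and all large $k$. By Part 1 it annihilates $C(\mu)$ for some $\mu\in\N$. This is a graded subspace of finite codimension, so $f\in W'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Assume (4), and fix a bound $p$. By \eqref{eq:li}, an element of $\fD_\xi(W)\bd p$ annihilates
\[
\Res_xx^ns_\xi(x)^{p(u)}Y^\circ(u,x)w=u^\circ_{n+2p(u)}w+(\text{terms of lower weight})
\]
for $n\ge0$ and homogeneous $u,w$. By induction on the weight in each coset of $\Z$, such an element is determined by its restriction to a graded complement of $C^\circ_{2p}(W)$. So $\fD_\xi(W)\bd p$ is finite-dimensional, by Lemma~\ref{lem:dual}. It is stable under $K$, and (2) follows.

Finitely many vectors of $W$ separate the points of $\fD_\xi(W)\bd p$. Hence the intersection of this space with $\fD^{[h]}$ is its generalized $h$-eigenspace, which is zero for all but finitely many $h$. By Theorem~\ref{thm:B}, $\cR(W')$ is generalized and $\ev_\xi$ is an isomorphism, which gives (1). In particular each $\cR(W')\bd p$ is finite-dimensional. An intertwining operator is determined by its values on pairs of generators of $M$ and $N$. For finitely many generators these values lie in a fixed $\cR(W')\bd p$, and (3) follows.

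$(2)\Rightarrow(4)$. By \eqref{eq:DinD}, $L(0)$ is locally finite on $D(W)$. Apply Lemma~\ref{lem:dual}.

$(1)\Rightarrow(4)$. On $\cR(W')$ we have $\omega_0^L=d/dy$. The kernel of this operator consists of constants in $W'$, on which $K=L(0)$ by \eqref{eq:euler}. So $K$ is locally finite on $\Ker\omega_0^L$. Any isomorphism transports this property to $\fD_\xi(W)$. Now use \eqref{eq:DinD} and Lemma~\ref{lem:dual}.

$(3)\Rightarrow(4)$. If (4) fails, then some $W'\bd p$ contains an infinite linearly independent family $(b_j)$. By Lemma~\ref{lem:product}, this family generates a cyclic weak module $N\subset\prod_jW'$. The projections $\pi_j\colon N\to W'$ are linearly independent. Hence so are the operators $Y_{W'}(-,y)\pi_j\in\cI\binom{W'}{V\;N}$.

The remaining assertions follow from Lemma~\ref{lem:dual}, Proposition~\ref{prop:slope}, and Miyamoto's theorem applied to $D(V)$.
\end{proof}

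\begin{corollary}\label{cor:coend}
Suppose that $V$ has no negative weights. Then the following are equivalent: $V$ is $C_2$-cofinite; $\cR(V')\cong\fD_\xi(V)$; and $\fD_\xi(V)\cong\int^{M\in\fM^r_V}M\otimes M'$ in the category of weak $V\otimes V$-modules.
\end{corollary}

\begin{proof}
The first two are equivalent by Theorem~\ref{thm:C}. The coend is $\cR_{\lr}(V')$ \cite[Section 5.3]{GY26}, which is generalized. So the third condition implies the first, again by Theorem~\ref{thm:C}. Conversely, if $V$ is $C_2$-cofinite, then $\cR(V')$ is restricted \cite[Proposition 4.1]{GY26} and thus equals the coend.
\end{proof}

The next statement should be compared with the criterion used by Miyamoto in \cite{M15}, in which a module and its contragredient are both assumed to be $C_2$-cofinite.

\begin{corollary}\label{cor:one}
Let $V$ be simple, self-dual, and strongly generated by finitely many vectors of positive weight. If $V$ has a nonzero $C_2$-cofinite restricted module $W$, then $V$ is $C_2$-cofinite.
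\end{corollary}

\begin{proof}
Fix $0\ne w'\in W'$. The map $a\mapsto Y_{W'}(a,y)w'$ is a nonzero homomorphism from $V$ to $(\cR(W'),Y^L)$, so it is injective. It maps each $V\bd p$ into some $\cR(W')\bd{q}$. The latter is finite-dimensional by Proposition~\ref{prop:slope} and the proof of Theorem~\ref{thm:C}. Since $V\cong V'$, Lemma~\ref{lem:dual} applies to $V$.
\end{proof}

\section{Representability in the Target Variable}\label{sec:target}

Concretely, a tensor product of $M$ and $N$ in $\mathcal C$ is an object $T$ together with an operator $\Y\in\cI\binom{T}{M\;N}$ through which every intertwining operator with inputs $M,N$ and target in $\mathcal C$ factors uniquely.

\subsection{Existence}

\begin{proposition}\label{prop:exist}
If $[\omega]$ is algebraic in $A(V)$, then $\fM^a_V$ has tensor products.
\end{proposition}

\begin{proof}
Let $g$ be a nonzero polynomial with $g([\omega])=0$. Let $m$ be its degree and $\Lambda$ its set of roots.

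Let $M=\bigoplus_nM(n)$ be $\N$-graded. The operator $\epsilon$ equal to $L(0)-n$ on $M(n)$ commutes with all modes. We claim that $g_n(\epsilon)=\prod_{j=0}^ng(\epsilon+j)$ annihilates $M(0),\dots,M(n)$. By induction, with $g_{-1}=1$, every mode of negative degree annihilates $g_{n-1}(\epsilon)M(n)$. This space is thus an $A(V)$-module \cite{Zhu96}, on which $[\omega]$ acts as $\epsilon+n$. This proves the claim.

Each root of $g_n$ has multiplicity at most $m$. It follows that
\begin{equation}\label{eq:uniform}
M=\bigoplus_{\lambda\in\Lambda+\N}M_{(\lambda)},\qquad(L(0)-\lambda)^mM_{(\lambda)}=0\qquad\text{for every }M\in\fM_V^a .
\end{equation}
In particular $\fM_V^a$ is closed under submodules.

Now let $M,N,W\in\fM^a_V$. Let $\phi=\Y(a,y)b$ with $a\in M_{(\lambda)}$ and $b\in N_{(\mu)}$, and put $h=\lambda+\mu$. Then $(K-h)^{2m}\phi=0$. By \eqref{eq:euler},
\[
\Bigl(L(0)-h-\alpha-\frac{\partial}{\partial\log y}\Bigr)^{2m}\phi_\alpha=0 .
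\]
Hence $\phi_\alpha\in W_{(h+\alpha)}[\log y]$. By \eqref{eq:uniform} for $W$, its degree in $\log y$ is less than $3m$.

The coefficients of an intertwining operator span a submodule of the target, whose cardinality is bounded in terms of $M$ and $N$. So there is a set of pairs $(W_j,\Y_j)$ representing, up to isomorphism, all intertwining operators with inputs $M,N$ whose target lies in $\fM_V^a$ and is spanned by the coefficients. By \eqref{eq:uniform},
\[
\Pi=\bigoplus_{\lambda\in\Lambda+\N}\ \prod_j(W_j)_{(\lambda)}
\]
is an object of $\fM^a_V$. By the previous paragraph, $(\Y_j)_j$ takes values in $\cF(\Pi)$. It is an intertwining operator, since the axioms hold componentwise. Let $T\subset\Pi$ be the span of its coefficients. Each $\Y_j$ factors through $T$ by projection. The factorization is unique because the coefficients span $T$.
\end{proof}

\subsection{Obstructions}

The following lemma is the counting argument familiar from Dixmier's version of Schur's lemma.

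\begin{lemma}\label{lem:count}
Let $\kappa$ be an operator on a space $B$ of countable dimension. Suppose that no nonzero polynomial in $\kappa$ annihilates a given $v\in B$. Then, for all $h$ outside a countable set, there is $f\in B^*$ with $f\circ\kappa=hf$ and $f(v)=1$.
\end{lemma}

\begin{proof}
Otherwise $v=(\kappa-h)v_h$ for uncountably many $h$, and there is a nontrivial relation $\sum_ic_iv_{h_i}=0$. Applying $\prod_j(\kappa-h_j)$ shows that the nonzero polynomial $\sum_ic_i\prod_{j\ne i}(\kappa-h_j)$ annihilates $v$.
\end{proof}

For a bound $p$, put
\[
\Sigma_p=\bigl\{h\in\CC\bigm|K\phi=h\phi\text{ and }\langle\phi,\one\rangle\ne0\text{ for some }\phi\in\cR(V')\bd p\bigr\}.
\]
By Section~\ref{sec:li}, such a $\phi$ equals $\Phi_h(f)$ for an eigenvector $f\in\fD_\xi(V)\bd p$. Thus $\langle\phi,\one\rangle$ is a nonzero multiple of $y^{-h}$, and $\Sigma_p$ can equally be computed in $\fD_\xi(V)$.

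\begin{proposition}\label{prop:obstruct}
Suppose that $\Sigma_p$ is infinite for some $p$. Then its complement in $\CC$ is countable, $\cR(V')$ is not generalized, and there are two cyclic weak modules with no tensor product in $\fM^w_V$.
\end{proposition}

\begin{proof}
By \eqref{eq:li}, $\fD_\xi(V)\bd p$ is the full dual of a quotient $B$ of $V$. Choose a polynomial $g$ congruent to $x$ modulo $x^{p(\omega)}$ and to $x-\xi$ modulo $(x-\xi)^{p(\omega)}$. By the residue theorem, $K=\Res_xg(x)Y^*(\omega,x)$ on $B^*$. This is the transpose of an operator on $V$. Since $K$ preserves $B^*$, that operator descends to an operator $\kappa$ on $B$. A polynomial in $\kappa$ annihilating the class of $\one$ must vanish on $\Sigma_p$, so it is zero. Lemma~\ref{lem:count} gives the first assertion.

For $h\in\Sigma_p$, choose $\phi_h$ as in the definition. There are infinitely many $h\in\Sigma_p$ that are pairwise incongruent modulo $\Z$. The exponents of $\phi_h$ lie in $-h+\Z$, so the sum of these $\phi_h$ belongs to $\cF(V')$. By Lemma~\ref{lem:components} it belongs to $\cR(V')$. It has infinitely many homogeneous parts, so it is not in $\cR(V')^{\gen}$.

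Next choose $h_0$ such that $h_j=h_0+j$ lies in $\Sigma_p$ for all $j\in\N$. By Lemma~\ref{lem:cyclic}, $\phi_{h_j}=\Y_j(a_j,y)b_j$ for an operator $\Y_j$ of type $\binom{V'}{M_j\;N_j}$ and vectors $a_j,b_j$ of bound $p$. Let $M$ and $N$ be the weak modules generated by $a=(a_j)$ and $b=(b_j)$, as in Lemma~\ref{lem:product}. Through the projections, each $\Y_j$ becomes an operator of type $\binom{V'}{M\;N}$.

Suppose that $(T,\Y)$ is a tensor product of $M$ and $N$. Then each $\phi_{h_j}$ is the image of $\Y(a,y)b$ under a homomorphism $T\to V'$. So $y^{-h_0-j}$ occurs in $\Y(a,y)b$ for every $j$, which contradicts $\Y(a,y)b\in\cF(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}\,\textup{(1)}]
One direction is Proposition~\ref{prop:exist}. Suppose that the central element $[\omega]$ is transcendental. Apply Lemma~\ref{lem:count} to multiplication by $[\omega]$ on $A(V)$, with $v=[\one]$, and then use Lemma~\ref{lem:zhu} and Theorem~\ref{thm:B}. For all $h$ outside a countable set we obtain $\psi_h\in\cR(V')$ with
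\[
\omega_1^L\psi_h=\omega_1^R\psi_h=h\psi_h,\qquad u^L_n\psi_h=u^R_n\psi_h=0\quad(n\ge\wt u),\qquad\langle\psi_h,\one\rangle=y^{-2h}.
\]
In particular, $\Sigma_p$ is infinite for $p(u)=\max(1,\wt u)$.

Choose $h_0$ such that all $h_j=h_0+j$, $j\in\N$, avoid the exceptional set. The module $M_j$ generated by $\psi_{h_j}$ under $Y^L$ is spanned by the vectors $u_n^L\psi_{h_j}$ \cite[Proposition 4.5.6]{LL04}. So its weights lie in $h_j+\N$. Therefore
\[
M=\bigoplus_{n\in\N}\ \prod_j(M_j)_{(h_j+n)}
\]
is an $\N$-graded weak module containing $(\psi_{h_j})_j$. Define $N$ in the same way from $Y^R$. Since $V'\in\fM^a_V$, the argument that ends the proof of Proposition~\ref{prop:obstruct} shows that $M$ and $N$ have no tensor product in $\fM^a_V$.
\end{proof}

A \textbf{unitary} vertex operator algebra \cite{DL14} carries a nondegenerate symmetric invariant bilinear form and an antilinear involutive automorphism $\theta$ with $(\theta v,v)>0$ for $v\ne0$. It has no negative weights.

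\begin{proof}[Proof of Theorem~\ref{thm:D}\,\textup{(2)}]
Assume (a). By Miyamoto's results, $\fM^w_V=\fM_V^a$ and $[\omega]$ is algebraic. So (b) holds by Proposition~\ref{prop:exist}. Condition (d) holds by \cite[Proposition 4.1]{GY26}, and (d) implies (c).

Assume that (a) fails. By Proposition~\ref{prop:obstruct}, it suffices to show that some $\Sigma_p$ is infinite. In both cases the invariant form identifies $V$ with $V'$. If $a,b\in V_d$ have bound $p$, then $Y(a,y)b\in\cR(V')\bd p$ is an eigenvector of $K$ with eigenvalue $2d$. Invariance gives
\begin{equation}\label{eq:pair}
\begin{aligned}
\bigl(Y(a,y)b,\one\bigr)&=(-1)^dy^{-2d}\bigl(b,\ e^{y^{-1}L(-1)}e^{yL(1)}a\bigr)\\
&=(-1)^dy^{-2d}\sum_{i\ge0}\frac{\bigl(L(1)^ib,L(1)^ia\bigr)}{(i!)^2}.
\end{aligned}
\end{equation}
So we need a single $p$ for which this can be made nonzero for infinitely many $d$.

\smallskip\noindent\textbf{The unitary case.}
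For infinitely many $d$ there is a nonzero $a\in V_d$ orthogonal to $C_2(V)$. By \eqref{eq:p0} it has bound $p_0$. So does $b=\theta a$, since $p_0(u)$ depends only on $\wt u$. The terms of the last sum in \eqref{eq:pair} are then nonnegative, and the first is positive.

\smallskip\noindent\textbf{The affine case.}
For $k\in\N$ the algebra $L_k(\mathfrak g)$ is $C_2$-cofinite \cite{Zhu96}, so $k\notin\N$. Let $e,f$ be the root vectors of an $\mathfrak{sl}_2$-triple for the highest root. Put $a=e_{-1}^d\one$ and $b=f_{-1}^d\one$. Both are annihilated by $L(1)$, and
\[
(b,a)=\pm\,d!\,k(k-1)\cdots(k-d+1)\ne0 .
\]
It remains to find a bound that does not depend on $d$. Fix a homogeneous $u$. The operators $e_i$ with $i\ge0$ raise the $\mathfrak{sl}_2$-weight by $2$ and lower the conformal weight by $i$. Hence only finitely many of the vectors $e_{i_1}\cdots e_{i_r}u$, with all indices nonnegative, are nonzero. Since
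\[
[e_{-1},u_n]=\sum_{i\ge0}(-1)^i(e_iu)_{n-1-i},
\]
there is an integer $c(u)$ such that every iterated commutator of $u_n$ with $e_{-1}$ is a combination of modes of index at least $n-c(u)$. Modes of nonnegative index annihilate $\one$. Thus $u_ne_{-1}^d\one=0$ for $n\ge c(u)$ and all $d$. The same argument applies to $f$.
\end{proof}

\begin{remark}\label{rem:open}
The proof shows that (a) implies (b), (c) and (d) for every $V$ without negative weights. It also shows that (b), (c) and (d) fail whenever $[\omega]$ is transcendental, as for the Heisenberg and the universal Virasoro algebras. We do not know whether the four conditions are equivalent for all $V$ without negative weights. A counterexample would have to be a vertex operator algebra that is not $C_2$-cofinite, although $[\omega]$ is algebraic and every set $\Sigma_p$ is finite.
\end{remark}

\begin{thebibliography}{DLM97}

\bibitem[Ar12]{Ar12} T. Arakawa, A remark on the $C_2$-cofiniteness condition on vertex algebras, \emph{Math. Z.} 270 (2012), 559--575.

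\bibitem[DLM97]{DLM97} C. Dong, H. Li and G. Mason, Hom functor and the associativity of tensor products of modules for vertex operator algebras, \emph{J. Algebra} 188 (1997), 443--475.

\bibitem[DL14]{DL14} C. Dong and X. Lin, Unitary vertex operator algebras, \emph{J. Algebra} 397 (2014), 252--277.

\bibitem[FHL93]{FHL93} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, \emph{Mem. Amer. Math. Soc.} 104 (1993).

\bibitem[FZ92]{FZ92} I. Frenkel and Y. Zhu, Vertex operator algebras associated to representations of affine and Virasoro algebras, \emph{Duke Math. J.} 66 (1992), 123--168.

\bibitem[GY26]{GY26} X. Gao and C. Yang, Representability of intertwining operators for weak modules of vertex operator algebras, arXiv:2611.20048.

\bibitem[GZ25]{GZ25} B. Gui and H. Zhang, How are pseudo-$q$-traces related to (co)ends?, preprint, 2025.

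\bibitem[HLZ10]{HLZ10} Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor category theory, III: Intertwining maps and tensor product bifunctors, arXiv:1012.4197.

\bibitem[LL04]{LL04} J. Lepowsky and H. Li, \emph{Introduction to Vertex Operator Algebras and Their Representations}, Birkh\"auser, 2004.

\bibitem[Li94]{Li94} H. Li, Representation theory and tensor product theory for vertex operator algebras, Ph.D. thesis, arXiv:hep-th/9406211.

\bibitem[Li99]{Li99} H. Li, Some finiteness properties of regular vertex operator algebras, \emph{J. Algebra} 212 (1999), 495--514.

\bibitem[Li01]{Li01} H. Li, The regular representation, Zhu's $A(V)$-theory, and induced modules, \emph{J. Algebra} 238 (2001), 159--193.

\bibitem[Li02]{Li02} H. Li, Regular representations of vertex operator algebras, \emph{Commun. Contemp. Math.} 4 (2002), 639--683.

\bibitem[M04]{M04} M. Miyamoto, Modular invariance of vertex operator algebras satisfying $C_2$-cofiniteness, \emph{Duke Math. J.} 122 (2004), 51--91.

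\bibitem[M15]{M15} M. Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models, \emph{Comm. Math. Phys.} 335 (2015), 1279--1286.

\bibitem[Zhu96]{Zhu96} Y. Zhu, Modular invariance of characters of vertex operator algebras, \emph{J. Amer. Math. Soc.} 9 (1996), 237--302.

\end{thebibliography}

\end{document}
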